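\documentclass[11pt,reqno]{amsart}
\usepackage[width=150mm,height=220mm,centering]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[noadjust]{cite}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\rmd{\mathrm d}
\def\bbR{\mathbb R}
\def\bbZ{\mathbb Z}
\def\bbC{\mathbb C}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Power Lattices for Gabor Phase Retrieval]
{A Short Proof of the Power Lattice Classification for Gabor Phase Retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Lu and Sun found all $a,b,\nu>0$ for which the Gabor magnitudes on
$a\bbZ^\nu\times b\bbZ^\nu$ determine every function in $L^2(\bbR)$ up to
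a global phase. We give a short, self-contained proof of their theorem,
including the arithmetic criterion at $\nu=1/2$ and its critical case.
The main tool is a single local statement for all $1/2\le\nu<1$.
Rolle's theorem, applied on one row and one column, computes the
derivatives of a harmonic function that takes integer values at the nodes.
Laplace's equation then gives uniqueness for $1/2<\nu<1$ and the
rationality condition for $\nu=1/2$. The threshold in the rational case
follows from a shortened form of the original growth argument, which needs
no classification of extremal functions.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns the power lattices on which the magnitude of the Gabor
transform determines a signal. Chen, Lu and Sun \cite{ChenLuSun} classified
these lattices completely. Our purpose is to prove their classification by
a much shorter argument.

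Put $\varphi(x)=e^{-\pi x^2}$. The Gabor transform of $f\in L^2(\bbR)$ is
\[
 V_\varphi f(t,\omega)=\int_\bbR f(x)\varphi(x-t)e^{-2\pi ix\omega}\,\rmd x .
\]
A set $\Lambda\subset\bbR^2$ \emph{does Gabor phase retrieval} if any two
functions $f_1,f_2\in L^2(\bbR)$ with $|V_\varphi f_1|=|V_\varphi f_2|$ on
$\Lambda$ differ by a constant factor of modulus one.

Alaifari and Wellershoff \cite{AlaifariWellershoff2022} showed that no
ordinary lattice has this property. Lattice samples can suffice if several
windows are used \cite{GLR2025b,SunZhou}. For the Gaussian window alone,
Grohs and Liehr \cite{GrohsLiehr2025} turned to the sets
\[
 \bbZ^\nu:=\{\pm n^\nu:\ n=0,1,2,\ldots\}
\]
and proved that $a\bbZ^{1/2}\times b\bbZ^{1/2}$ does Gabor phase retrieval
for small $a$ and $b$. The first theorem settles all values of $a$ and $b$.

\begin{theorem}[{\cite[Theorem 1.1]{ChenLuSun}}]\label{thm:sqrt}
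For $a,b>0$, the set $a\bbZ^{1/2}\times b\bbZ^{1/2}$ fails to do Gabor
phase retrieval exactly when $a^2=\kappa p$ and $b^2=\kappa q$, where
$p,q$ are coprime positive integers and $\kappa>1$.
\end{theorem}

\begin{corollary}[{\cite[Corollary 1.2]{ChenLuSun}}]\label{cor:sqrt}
The condition $\min\{a,b\}\le1$ is sufficient for
$a\bbZ^{1/2}\times b\bbZ^{1/2}$ to do Gabor phase retrieval. When $a=b$,
it is also necessary.
\end{corollary}

For every other exponent the answer is independent of $a$ and $b$.

\begin{theorem}[{\cite[Theorem 1.3]{ChenLuSun}}]\label{thm:power}
Let $a,b,\nu>0$. Then $a\bbZ^\nu\times b\bbZ^\nu$ does Gabor phase
retrieval in the following two cases, and in no others:
\begin{enumerate}
\item $0<\nu<1$ and $\nu\ne1/2$;
\item $\nu=1/2$, and $(a,b)$ is not one of the exceptional pairs of
Theorem~\ref{thm:sqrt}.
\end{enumerate}
\end{theorem}

Much sparser sets do Gabor phase retrieval when the samples may be placed
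freely. Sets of finite density were constructed in \cite{GLR2025a}, and
uniformly discrete ones in \cite{DGLT}. For power lattices, the proof in
\cite{ChenLuSun} is the only one we know of. It has three long parts.
At $\nu=1/2$, a quantitative lemma about five neighboring nodes assigns two
integers to every node in a small square. These integers are shown to be
independent of the node, and a contour integral relates them to each other
\cite[Lemmas 4.3 and 4.4]{ChenLuSun}. For $1/2<\nu<1$, the five-point
lemma is combined with an iteration that propagates the smallness of a
harmonic function through a two-dimensional grid
\cite[Lemma 5.1]{ChenLuSun}. Finally, the threshold $\kappa=1$ comes from a
sharp growth inequality and a classification of its extremal pairs
\cite[Lemma 4.7]{ChenLuSun}.

In Section~\ref{sec:local} we replace the first two parts by one
proposition. If uniqueness fails, then some nonconstant meromorphic function
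$Q$ is real at the nodes. For a suitable real $c$, the function
$f=\pi^{-1}\arg(Q-c)$ is harmonic on a small distant disk and takes integer
values at the nodes there. These values form an arithmetic progression
along a row and along a column. Rolle's theorem then gives the derivatives
of $f$ at the crossing point with an error smaller than any prescribed
power of the distance to the origin. It remains to substitute them into
\[
 f_{xx}+f_{yy}=0,\qquad f_{xxxx}=f_{yyyy}.
\]
For $\nu=1/2$ the first identity makes $a^2/b^2$ rational. For
$1/2<\nu<1$ the two identities are incompatible. The choice of $c$ and the
vanishing of integer second differences come from
\cite[Section 5]{ChenLuSun}, and similar devices are classical in counting
integer points on curves \cite{BombieriPila}. What is new is the
high-order use of Rolle's theorem together with these two identities. It
needs only one row and one column, and it covers $\nu=1/2$ as well.

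Section~\ref{sec:sqrt} proves Theorem~\ref{thm:sqrt}. For rational
$a^2/b^2$ we keep the outline of \cite[Lemma 4.7]{ChenLuSun}: rescaled
limits depend only on $xy$, the Phragm\'en--Lindel\"of principle improves
the growth bound, and zeros are counted on hyperbolas. Two changes shorten
it. We treat the two functions of a pair separately, using only almost
everywhere convergence. We also finish by freezing one variable of a
two-variable kernel, which avoids proving periodicity and classifying
extremal pairs. This last step is a variant of the uniqueness theorem of
Ascensi, Lyubarskii and Seip \cite{ALS}.

Section~\ref{sec:power} completes the proof of Theorem~\ref{thm:power}.
The counterexamples and the case $\nu<1/2$ are the known ones and are
included for completeness. No result of \cite{ChenLuSun} is assumed. We do
not revisit its results on two or three lines or on $L^2(\bbR^d)$.

\section{Preliminaries}\label{sec:prelim}

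This section fixes notation and states the classical results that we use.
We write $D(z,r)$ for an open disk, $z=x+iy$, and
$2\partial=\partial_x-i\partial_y$. The points of
\[
 \Gamma:=a\bbZ^\nu+ib\bbZ^\nu\subset\bbC
\]
are called \emph{nodes}. An entire function $f$ has \emph{finite quadratic
type} if $|f(z)|\le Ce^{C|z|^2}$ for some $C$.

\subsection{The Bargmann transform}

Let $F^2(\bbC)$ be the space of entire functions that are square integrable
against $e^{-\pi|z|^2}$. The Bargmann transform is a unitary map
$\mathcal B:L^2(\bbR)\to F^2(\bbC)$ with
\[
 |V_\varphi f(x,-y)|=2^{-1/4}e^{-\pi|z|^2/2}|\mathcal Bf(z)|;
\]
see \cite[Chapter 3]{Groechenig2001}. Every $F\in F^2(\bbC)$ satisfies
$|F(z)|\le\|F\|e^{\pi|z|^2/2}$. Since polynomials are dense, it follows that
\begin{equation}\label{eq:fock}
 F(z)=o\bigl(e^{\pi|z|^2/2}\bigr),\qquad z\to\infty .
\end{equation}

We call $(U,V)$ a \emph{$\Gamma$-pair} if $U,V$ are linearly independent
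entire functions of finite quadratic type and $V\overline U$ is real on
$\Gamma$. To such a pair we attach
\[
 W=UV'-U'V,\qquad
 K(z,\zeta)=V(z)\overline{U(\bar\zeta)}-U(z)\overline{V(\bar\zeta)} .
\]
By independence, neither function vanishes identically. By Cauchy's
estimates, $W$ has finite quadratic type. The function $K$ is entire on
$\bbC^2$, and $K(z,\bar z)=0$ for $z\in\Gamma$. The following reduction is
that of \cite[Lemma 3.9]{ChenLuSun}.

\begin{lemma}\label{lem:pair}
The set $a\bbZ^\nu\times b\bbZ^\nu$ fails to do Gabor phase retrieval if
and only if $F^2(\bbC)$ contains a $\Gamma$-pair.
\end{lemma}

\begin{proof}
Since $\Gamma=\overline\Gamma$, failure means that some $F,G\in F^2(\bbC)$
satisfy $|F|=|G|$ on $\Gamma$ without differing by a unimodular factor.
The invertible substitution $U=F+G$, $V=i(F-G)$ gives
$\im(V\overline U)=|F|^2-|G|^2$. So $\Gamma$-pairs correspond to linearly
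independent $F,G$ of this kind. If $F,G$ are dependent, they are multiples
of one function $U\not\equiv0$ with coefficients of different moduli. Then
$U$ vanishes on $\Gamma$ and forms a $\Gamma$-pair with any
$V\in F^2(\bbC)$ independent of it.
\end{proof}

\subsection{Zeros of holomorphic functions}

Let $f\not\equiv0$ have finite quadratic type. By Jensen's formula, the
number of its zeros in $D(0,t)$, with multiplicities, satisfies
\begin{equation}\label{eq:count}
 n_f(t)=O(t^2),\qquad t\to\infty .
\end{equation}
By Hadamard's theorem, if $z_l$ are its nonzero zeros, then
\begin{equation}\label{eq:hadamard}
 \frac{f'}f(\zeta)=\frac m\zeta+c_0+c_1\zeta
 +\sum_l\Bigl(\frac1{\zeta-z_l}+\frac1{z_l}+\frac\zeta{z_l^2}\Bigr).
\end{equation}
Conversely, a sequence with counting function $O(t^\varrho)$ is the zero set
of an entire function of order at most $\varrho$. These facts are in
\cite[Chapter 2]{Boas1954}. We also use Carleman's formula, in the form
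obtained by discarding the unlisted zeros and bounding the integral over
the semicircle.

\begin{proposition}[{\cite[\S1.2]{Boas1954}}]\label{prop:carleman}
Let $h\not\equiv0$ be holomorphic near the half-plane $\re s\ge0$, with
$\log|h(s)|\le C(1+|s|)$ there. If $s_l>1$ are distinct real zeros of $h$,
then, as $\rho\to\infty$,
\[
 \sum_{s_l<\rho}\Bigl(\frac1{s_l}-\frac{s_l}{\rho^2}\Bigr)
 \le\frac1{2\pi}\int_1^\rho\log^+|h(it)h(-it)|\,\frac{\rmd t}{t^2}+O(1).
\]
\end{proposition}

\subsection{Subharmonic functions}

By the submean inequality, a continuous upper bound that holds almost
everywhere for a subharmonic function holds everywhere. A subharmonic
function that is bounded above on $\bbC$ is constant. We need two more
standard results.

\begin{proposition}[{\cite[\S7.3]{Levin1996}}]\label{prop:PL}
Let $u$ be subharmonic on $\bbC$ with $u(z)\le C(1+|z|^2)$. If $u\le0$ on
the boundary of a sector of opening less than $\pi/2$, then $u\le0$ in the
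sector.
\end{proposition}

\begin{proposition}[{\cite[Theorems 3.2.12--3.2.13]{Hormander1994},
\cite[Theorem 4.1.9]{Hormander1990}}]\label{prop:compact}
Let $u_n\not\equiv-\infty$ be subharmonic on $\bbC$ and uniformly bounded
above on compact sets. Suppose that $u_n$ does not tend to $-\infty$
locally uniformly. Then, along a subsequence, $u_n\to u$ and
$\partial u_n\to\partial u$ in $L^1_{\rm loc}$, where $u$ is subharmonic.
Along this subsequence, for every compact set $E$ and continuous $\psi$,
\begin{equation}\label{eq:hartogs}
 \limsup_n\,\sup_E(u_n-\psi)\le\sup_E(u-\psi).
\end{equation}
\end{proposition}

Let $f\not\equiv0$ have finite quadratic type and let $R_n\to\infty$.
Proposition~\ref{prop:compact} applies to $u_n(z)=R_n^{-2}\log|f(R_nz)|$,
because $u_n(\zeta/R_n)\to0$ whenever $f(\zeta)\ne0$. After passing to a
subsequence,
\begin{equation}\label{eq:limit}
 \frac{\log|f(R_nz)|}{R_n^2}\to u(z),\qquad
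 \frac1{R_n}\frac{f'}f(R_nz)\to2\partial u(z)
\end{equation}
both in $L^1_{\rm loc}$ and almost everywhere. We then call $u$ the
\emph{limit of $f$ along $R_n$}; see \cite{Azarin} for the general theory.
Finitely many functions have limits along a common subsequence of any given
sequence. Since $\Delta u_n\to\Delta u$ weakly, \eqref{eq:count} bounds the
Riesz measure of $u$:
\begin{equation}\label{eq:mass}
 \Delta u\bigl(D(0,t)\bigr)\le Ct^2,\qquad t>0 .
\end{equation}

\section{Sampling on one row and one column}\label{sec:local}

Throughout this section $1/2\le\nu<1$, the parameter $R$ tends to infinity,
and
\[
 \beta=1/\nu\in(1,2],\qquad r=R^{-(\beta-1)/2},\qquad N_a(x)=|x/a|^\beta .
\]
Thus $N_a(\pm am^\nu)=m$. Consecutive points of $a\bbZ^\nu$ or $b\bbZ^\nu$
of size $\asymp R$ are at distance $\asymp R^{1-\beta}=r^2$. Implied
constants never depend on $R$. The aim of the section is the following
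result.

\begin{proposition}\label{prop:local}
Let $(U,V)$ be a $\Gamma$-pair, $Q=V/U$ and $R_n\to\infty$. For almost
every $z\in\bbC$ there is a subsequence of $(R_n)$ with the following
property. For each of its terms $R$ there are a node $x+iy=Rz+o(1)$ and
integers $(j,k)\ne(0,0)$ such that
\begin{align}
 \frac{Q''}{Q'}(Rz)&=\pi\bigl(kN_b'(y)+ijN_a'(x)\bigr)+O(1/r),
   \label{eq:first}\\
 jN_a''(x)+kN_b''(y)&=O(R^{-4}),\label{eq:second}\\
 jN_a^{(4)}(x)-kN_b^{(4)}(y)&=O(R^{-4}).\label{eq:fourth}
\end{align}
\end{proposition}

The proof uses two lemmas. The first, a variant of
\cite[Lemma 4.2]{ChenLuSun}, says that a quotient of functions of finite
quadratic type is close to an exponential on most disks of radius $r$.

\begin{lemma}\label{lem:disk}
Let $P=f_1/f_2$, where $f_1,f_2\not\equiv0$ have finite quadratic type, and
let $R_n\to\infty$. For almost every $z$ there is a subsequence of $(R_n)$
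along which, with $z_0=Rz$, the function $f_1f_2$ has no zeros in
$D(z_0,r)$ and
\begin{equation}\label{eq:exp}
 P(\zeta)=P(z_0)e^{\lambda(\zeta-z_0)}\bigl(1+O(r)\bigr)
 \quad\text{on }D(z_0,r),\qquad
 \lambda:=\frac{P'}P(z_0)=O(R/r).
\end{equation}
\end{lemma}

\begin{proof}
It is enough to consider $0<|z|<T$ for a fixed $T$. Let $z_l$ be the
nonzero zeros of $f_1f_2$, and write $\sum'$ for a sum over the $O(R^2)$ of
them with $|z_l|\le2TR$. By \eqref{eq:count},
\[
 {\sum}'|z_l|^{-1}=O(R),\qquad {\sum}'|z_l|^{-2}=O(\log R),\qquad
 \sum_{|z_l|>2TR}|z_l|^{-3}=O(1/R).
\]
Let $1\le|\zeta|\le TR$. The $l$th term of \eqref{eq:hadamard} equals
$\zeta^2z_l^{-2}(\zeta-z_l)^{-1}$. If $|z_l|>2TR$, this is
$O(R^2|z_l|^{-3})$ and its derivative is $O(R|z_l|^{-3})$. Therefore
\[
 \Bigl|\frac{P'}P(\zeta)\Bigr|\le CR\log R+{\sum}'\frac1{|\zeta-z_l|},
 \qquad
 \Bigl|\Bigl(\frac{P'}P\Bigr)'(\zeta)\Bigr|
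 \le C\log R+{\sum}'\frac1{|\zeta-z_l|^2}.
\]

The integral of $\sigma_R(z)=\sum'(r^2+|Rz-z_l|^2)^{-1}$ over $D(0,T)$ is
$O(\log R)$. So $r\sigma_R\to0$ in $L^1(D(0,T))$, and hence almost
everywhere along a subsequence. Suppose that $\sigma_R(z)\le1/r$ and $R$ is
large. Then $|z_0-z_l|^2\ge r-r^2\ge4r^2$ for each term of $\sum'$, and so
\[
 |\zeta-z_l|^2\ge\tfrac15\bigl(r^2+|z_0-z_l|^2\bigr),
 \qquad\zeta\in D(z_0,r).
\]
Thus the disk contains no zeros, and on it $\sum'|\zeta-z_l|^{-2}\le5/r$.
By Cauchy--Schwarz, $\sum'|\zeta-z_l|^{-1}=O(R/\sqrt r)$. Hence
$P'/P=O(R/r)$ and $(P'/P)'=O(1/r)$ on the disk. Taylor's formula for
$\log P$ gives \eqref{eq:exp}.
\end{proof}

The second lemma is a statement about one real variable.

\begin{lemma}\label{lem:rolle}
Let $x_0\in a\bbZ^\nu$ with $|x_0|\asymp R$. Let $g$ be a smooth real
function on the interval $|t-x_0|<r/10$ that takes integer values at the
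points of $a\bbZ^\nu$. Suppose that $g'=O(R/r)$ and that
$g^{(l)}=O(r^{-l})$ for each fixed $l\ge2$. Then, for large $R$, there is
an integer $j$ with
\[
 g^{(l)}(x_0)=jN_a^{(l)}(x_0)+O(R^{-4}),\qquad 1\le l\le4 .
\]
\end{lemma}

\begin{proof}
By symmetry we may assume that $x_0=X(m)>0$, where $X(s)=as^\nu$. Fix an
integer $M\ge8+8/(\beta-1)$, so that $r^{M-8}\le R^{-4}$. On $[m,m+M]$ we
have $X'=O(r^2)$ and $X''=O(r^4/R)$. Hence $J=[X(m),X(m+M)]$ has length
$O(r^2)$, and
\[
 (g\circ X)'=O(Rr),\qquad
 (g\circ X)''=g''X'^2+g'X''=O(r^2).
\]
The second differences of the integers $g(X(m)),\ldots,g(X(m+M))$ are
therefore smaller than one in modulus, so they vanish. These integers form
an arithmetic progression, with difference $j=O(R)$.

Consequently $e=g-g(x_0)-j(N_a-m)$ has $M+1$ zeros in $J$, and
\[
 e^{(M)}=O(r^{-M})+O(R^{1+\beta-M})=O(r^{-M}).
\]
By Rolle's theorem, each $e^{(l)}$ with $l<M$ has a zero in $J$, so
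$\sup_J|e^{(l)}|\le|J|\sup_J|e^{(l+1)}|$. For $l\le4$ this yields
$e^{(l)}=O(r^{2(M-l)-M})=O(r^{M-8})=O(R^{-4})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Apply Lemma~\ref{lem:disk} to $P=Q'=W/U^2$, and take $z$ off the axes.
Since $U$ has no zeros in $D(z_0,r)$, the function $Q$ is holomorphic there
and real at the nodes. Every point of this disk is within $O(r^2)$ of a
node. Put $A=Q'(z_0)\ne0$, and note that $\lambda=(Q''/Q')(Rz)$.

\textit{Step 1.} We claim that $|\lambda|r^2$ is bounded below for large
$R$. Otherwise $\lambda r^2\to0$ along a subsequence. Take a node $\zeta$
within $O(r^2)$ of $z_0$, and let $\zeta+h_1$ and $\zeta+ih_2$ be its right
and upper neighbors. By \eqref{eq:exp},
\[
 Q(\zeta+h_1)-Q(\zeta)=Ah_1(1+o(1)),\qquad
 Q(\zeta+ih_2)-Q(\zeta)=iAh_2(1+o(1)).
\]
These two numbers cannot both be real, which proves the claim.

\textit{Step 2.} Choose a node $\zeta_*$ within $O(r^2)$ of
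$z_0-\frac34r\bar\lambda/|\lambda|$, and put $c=Q(\zeta_*)\in\bbR$. For
$\zeta\in D(z_0,r/4)$, the difference $\delta=\zeta-\zeta_*$ satisfies
$|\delta|\le2r$ and $\re(\lambda\delta)\ge|\lambda|r/3$. In particular
$|\lambda\delta|\le6\re(\lambda\delta)$, and $\re(\lambda\delta)\to\infty$
uniformly by Step 1. Integrating \eqref{eq:exp} from $\zeta_*$ to $\zeta$
gives
\[
 Q(\zeta)-c
 =Ae^{\lambda(\zeta-z_0)}\,\delta\int_0^1e^{-t\lambda\delta}
   \bigl(1+O(r)\bigr)\,\rmd t
 =\frac A\lambda e^{\lambda(\zeta-z_0)}\bigl(1+o(1)\bigr).
\]
So $Q-c=e^L$ on $D(z_0,r/4)$, where $L$ is holomorphic and
$L(\zeta)=L(z_0)+\lambda(\zeta-z_0)+O(1)$. By Cauchy's estimates, on
$D(z_0,r/8)$,
\begin{equation}\label{eq:L}
 L'=\lambda+O(1/r),\qquad L^{(l)}=O(r^{-l})\quad(l\ge2).
\end{equation}

\textit{Step 3.} The function $f=\pi^{-1}\im L$ is harmonic, and it takes
integer values at the nodes because $e^L$ is real there. Fix a node $x+iy$
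within $O(r^2)$ of $z_0$. By \eqref{eq:L}, Lemma~\ref{lem:rolle} applies to
$f$ on the row and on the column through this node. It gives integers $j,k$
such that, at the node,
\[
 \partial_x^lf=jN_a^{(l)}(x)+O(R^{-4}),\qquad
 \partial_y^lf=kN_b^{(l)}(y)+O(R^{-4}),\qquad1\le l\le4 .
\]
Now \eqref{eq:first} follows from \eqref{eq:L} and $L'=\pi(f_y+if_x)$.
If $j=k=0$, it gives $\lambda=O(1/r)$, contrary to Step 1. Finally,
\eqref{eq:second} and \eqref{eq:fourth} are the identities
$f_{xx}+f_{yy}=0$ and $f_{xxxx}=f_{yyyy}$.
\end{proof}

\section{Square-root lattices}\label{sec:sqrt}

Here $\nu=1/2$, and our goal is Theorem~\ref{thm:sqrt}. We begin with the
counterexample of \cite[Lemma 4.1]{ChenLuSun}.

\begin{lemma}\label{lem:example}
If $a^2,b^2\in\kappa\bbZ$ for some $\kappa>1$, then $F^2(\bbC)$ contains a
$\Gamma$-pair.
\end{lemma}

\begin{proof}
The functions $U=e^{-i\pi z^2/(2\kappa)}$ and $V=e^{i\pi z^2/(2\kappa)}$
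are independent and lie in $F^2(\bbC)$. On $\Gamma$ we have
$V\overline U=e^{i\pi(x^2-y^2)/\kappa}=\pm1$.
\end{proof}

The arithmetic condition is read off from Proposition~\ref{prop:local}.

\begin{lemma}\label{lem:arith}
Let $(U,V)$ be a $\Gamma$-pair, and let $u,w$ be the limits of $U,W$ along
a common sequence. For almost every $z$ there is a real $\tau\ne0$ with
\[
 a^2\tau\in\bbZ,\qquad b^2\tau\in\bbZ,\qquad
 2\partial(w-2u)(z)=2\pi i\tau z .
\]
In particular, $a^2/b^2$ is rational whenever a $\Gamma$-pair exists.
\end{lemma}

\begin{proof}
We have $Q''/Q'=W'/W-2U'/U$. Take $z$ off the axes such that both
\eqref{eq:limit} and Proposition~\ref{prop:local} apply. Dividing
\eqref{eq:first} by $R$, we obtain
\[
 2\pi\Bigl(\frac k{b^2}\,\frac yR+i\,\frac j{a^2}\,\frac xR\Bigr)
 \longrightarrow2\partial(w-2u)(z).
\]
Since $(x+iy)/R\to z$, the integers $j$ and $k$ converge, so they are
eventually constant. Then \eqref{eq:second} gives $j/a^2+k/b^2=0$, and we
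take $\tau=j/a^2=-k/b^2$.
\end{proof}

The rational case uses the following Liouville theorem twice. It is
\cite[Lemma 4.6]{ChenLuSun}, and we include its proof.

\begin{lemma}\label{lem:liouville}
A subharmonic function $w$ on $\bbC$ with $w(z)\le A+B(|x|-|y|)^2$ for some
$A,B\ge0$ is constant.
\end{lemma}

\begin{proof}
On the boundary of the sector $|\arg z|<\pi/4-\delta$ we have
$(|x|-|y|)^2=\tan\delta\,\re z^2$. Proposition~\ref{prop:PL} gives
$w\le A+B\tan\delta\,\re z^2$ in this sector. Letting $\delta\to0$ and
rotating by multiples of $\pi/2$, we get $w\le A$ off the diagonals. On the
diagonals this holds by assumption, so $w$ is bounded above.
\end{proof}

In the next two lemmas $a^2=p$ and $b^2=q$ are coprime integers. The
numbers $\tau$ of Lemma~\ref{lem:arith} are then nonzero integers.

\begin{lemma}\label{lem:growth}
If $(U,V)$ is a $\Gamma$-pair with $|U|,|V|\le Ce^{\pi|z|^2/2}$, then
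\begin{equation}\label{eq:growth}
 \log\max\{|U(z)|,|V(z)|\}\le\pi|xy|+o(|z|^2),\qquad z\to\infty .
\end{equation}
\end{lemma}

\begin{proof}
Let $u,v,w$ be limits of $U,V,W$ along a common sequence $R_n$. We have
$W=UV(V'/V-U'/U)$, and by \eqref{eq:limit} the last factor is $O(R_n)$ at
$R_nz$ for almost every $z$. Hence, almost everywhere,
\begin{equation}\label{eq:uvw}
 u\le\tfrac\pi2|z|^2,\qquad v\le\tfrac\pi2|z|^2,\qquad w\le u+v .
\end{equation}

\textit{Step 1.} Fix an open quadrant. Map it conformally onto the upper
half-plane by $\xi+i\eta=\pm z^2$, so that $\eta=2|xy|$. In these
coordinates Lemma~\ref{lem:arith} says that the weak derivatives of $w-2u$
satisfy
\[
 \partial_\xi(w-2u)=0,\qquad
 \partial_\eta(w-2u)\in\pi\bbZ\setminus\{0\}\qquad\text{a.e.}
\]
Thus $w-2u=\Phi(\eta)$ almost everywhere, where $\Phi$ is locally
absolutely continuous on $(0,\infty)$ and $\Phi'\in\pi\bbZ\setminus\{0\}$
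almost everywhere.

It follows that $\rmd\xi\otimes\Phi''=\Delta w-2\Delta u$, so $\Phi''$ is a
measure. Riesz measures are conformally invariant, and the square
$0<\xi,\eta<s$ corresponds to a subset of $\{|z|^2<2s\}$. Therefore
\eqref{eq:mass} gives $s\,|\Phi''|((0,s))\le Cs$ for every $s>0$. So
$\Phi'$ has finite total variation on $(0,\infty)$. As its values lie in
$\pi\bbZ$, it is bounded and eventually constant.

\textit{Step 2.} Step 1 also applies to the $\Gamma$-pair $(V,U)$, whose
Wronskian is $-W$. So there are nonzero integers $k_1,k_2$ such that,
almost everywhere in the quadrant,
\[
 w-2u=2\pi k_1|xy|+O(1),\qquad w-2v=2\pi k_2|xy|+O(1).
\]
Since $w\le u+v$, we have $k_1+k_2\le0$. One of $k_1,k_2$ is therefore at
most $-1$, and \eqref{eq:uvw} gives
\[
 w\le\pi|z|^2-2\pi|xy|+C=\pi(|x|-|y|)^2+C .
\]
This holds in all four quadrants. By Lemma~\ref{lem:liouville}, $w$ is
constant.

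\textit{Step 3.} In each open quadrant, $u=(w-\Phi)/2$ now agrees almost
everywhere with a continuous function $\psi(|xy|)$. By \eqref{eq:uvw} and
continuity, $\psi(|xy|)\le\frac\pi2(x^2+y^2)$ throughout the quadrant.
Taking $|x|=|y|$ gives $\psi(t)\le\pi t$. Hence $u\le\pi|xy|$ on $\bbC$.

Suppose that \eqref{eq:growth} fails for $U$. Then there are
$\varepsilon>0$ and $z_n=x_n+iy_n\to\infty$ with
$\log|U(z_n)|\ge\pi|x_ny_n|+\varepsilon|z_n|^2$. Form the limits along a
subsequence of $R_n=|z_n|$. The bound $u\le\pi|xy|$ then contradicts
\eqref{eq:hartogs} on the unit circle. The same argument applies to $V$.
\end{proof}

\begin{lemma}\label{lem:endpoint}
There is no $\Gamma$-pair whose two functions satisfy \eqref{eq:fock}.
\end{lemma}

\begin{proof}
Suppose that $(U,V)$ is such a pair.

\textit{Step 1.} We show that $K$ vanishes on the conic $z^2+\zeta^2=2d$
for every $d\in\bbZ$. With principal square roots, the function
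\[
 h(s)=K\bigl(\sqrt{d+is},\sqrt{d-is}\bigr)
\]
is holomorphic for $\re s>0$. By \eqref{eq:growth},
$\log|h(s)|\le\pi\re s+o(|s|)$ as $s\to\infty$.

Choose integers $m_0,n_0$ with $pm_0-qn_0=d$. For large $l$, the node
$\sqrt{p(m_0+ql)}+i\sqrt{q(n_0+pl)}$ has square $d+is_l$, where
$s_l\sim2pql$. Since $K(z,\bar z)=0$ on $\Gamma$, we have $h(s_l)=0$. If
$h\not\equiv0$, apply Proposition~\ref{prop:carleman} to $h(1+s)$. Its left
side is at least a positive multiple of $\log\rho$, while its right side is
$o(\log\rho)$. Hence $h\equiv0$.

For $d\ne0$, the coordinate $z+i\zeta$ identifies the conic with
$\bbC\setminus\{0\}$, so $K$ vanishes on all of it by the identity theorem.
For $d=0$ we obtain the line $\zeta=-iz$. Since $\Gamma=\overline\Gamma$,
the same argument applies to $K(\zeta,z)$ and gives the line $\zeta=iz$.

\textit{Step 2.} Fix $t\in(0,1)$ with $U(t)\ne0$. The function
$K(\cdot,t)=\overline{U(t)}V-\overline{V(t)}U$ is not identically zero and
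satisfies \eqref{eq:fock}. By Step 1 it vanishes at the zeros of
\[
 S(z)=\sin\frac{\pi(z^2+t^2)}2,
\]
which are simple. So $G=K(\cdot,t)/S$ is entire and $G\not\equiv0$.

On the circles $|z|^2=2n$, $n\ge1$, the number $z^2+t^2$ is at distance at
least $t^2$ from $2\bbZ$. Thus $|S|$ is uniformly bounded below on them,
and the maximum principle gives $\log|G|\le C(1+|z|^2)$ on $\bbC$. Where
$|xy|\le1$ we have $|z|^2\le(|x|-|y|)^2+2$. Where $|xy|\ge1$ we have
$|S|\ge\sinh(\pi|xy|)\ge\frac14e^{\pi|xy|}$, so that
\begin{equation}\label{eq:G}
 G(z)=o\bigl(e^{\pi(|x|-|y|)^2/2}\bigr),\qquad z\to\infty,\quad|xy|\ge1 .
\end{equation}
Hence Lemma~\ref{lem:liouville} applies to $\log|G|$, and $|G|$ is a
positive constant. This contradicts \eqref{eq:G} on the line $x=y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sqrt}]
The exceptional pairs $(a,b)$ give nonuniqueness by Lemmas~\ref{lem:pair}
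and~\ref{lem:example}. Conversely, suppose that uniqueness fails, and let
$(U,V)$ be a $\Gamma$-pair in $F^2(\bbC)$. By Lemma~\ref{lem:arith},
$a^2=\kappa p$ and $b^2=\kappa q$ with $\kappa>0$ and coprime positive
integers $p,q$. The functions $U(\sqrt\kappa\,z)$ and $V(\sqrt\kappa\,z)$
form a pair for the nodes $\sqrt p\,\bbZ^{1/2}+i\sqrt q\,\bbZ^{1/2}$. If
$\kappa\le1$, they satisfy \eqref{eq:fock}, contrary to
Lemma~\ref{lem:endpoint}. Hence $\kappa>1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sqrt}]
An exceptional pair has $a^2,b^2\ge\kappa>1$. If $a=b>1$, then $(a,b)$ is
exceptional with $p=q=1$.
\end{proof}

\section{Power lattices away from the square-root scale}\label{sec:power}

The uniqueness part of Theorem~\ref{thm:power} for the remaining exponents
is contained in the next lemma.

\begin{lemma}\label{lem:power}
If $0<\nu<1$ and $\nu\ne1/2$, then no $\Gamma$-pair exists.
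\end{lemma}

\begin{proof}
Suppose that $(U,V)$ is a $\Gamma$-pair, and first let $1/2<\nu<1$. Fix $z$
off the axes as in Proposition~\ref{prop:local}, so that
$|x|\asymp|y|\asymp R$. Put $A=jN_a''(x)$ and $B=kN_b''(y)$. We have
$N_a^{(4)}(x)=(\beta-2)(\beta-3)N_a''(x)/x^2$ and $1<\beta<2$. So
\eqref{eq:second} and \eqref{eq:fourth} read
\[
 A+B=O(R^{-4}),\qquad\frac A{x^2}-\frac B{y^2}=O(R^{-4}).
\]
Thus $A(x^{-2}+y^{-2})=O(R^{-4})$, and both $A$ and $B$ are $O(R^{-2})$.
Since $N_a''(x)\asymp N_b''(y)\asymp R^{\beta-2}$, the integers $j,k$ are
$O(R^{-\beta})$. They vanish for large $R$, a contradiction.

Now let $\nu<1/2$. The entire function $H(x,y)=K(x+iy,x-iy)$ on $\bbC^2$
has finite quadratic type in each variable, and it vanishes at the points
$(am^\nu,bn^\nu)$, $m,n\ge1$. Since $1/\nu>2$, \eqref{eq:count} gives
$H(\cdot,bn^\nu)\equiv0$ for every $n$, and then $H(x,\cdot)\equiv0$ for
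every $x$. Hence $K\equiv0$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
For $\nu<1$, combine Theorem~\ref{thm:sqrt} with Lemmas~\ref{lem:pair}
and~\ref{lem:power}. For $\nu\ge1$ it suffices to find a nonconstant
$V\in F^2(\bbC)$ that is real on $\Gamma$, since $(1,V)$ is then a
$\Gamma$-pair. If $\nu=1$, take $V(z)=e^{\pi z/b}$. If $\nu>1$, the
counting function of $\Gamma$ is $O(t^{2/\nu})$. So there is an entire
function $V$ of order at most $2/\nu<2$ with zero set $\Gamma$, and it
belongs to $F^2(\bbC)$.
\end{proof}

\begin{remark}
For a given $z$, the proof of Proposition~\ref{prop:local} uses only the
nodes in $D(Rz,r)$. Hence the nodes in one open quadrant suffice in
Lemma~\ref{lem:power} and in the last assertion of Lemma~\ref{lem:arith}.
The proof of Lemma~\ref{lem:pair} works for all entire functions of finite
quadratic type. We therefore also recover \cite[Lemma 5.2]{ChenLuSun}: for
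$1/2<\nu<1$, such a function is determined up to a unimodular constant by
its modulus on $\{am^\nu+ibn^\nu:m,n\ge1\}$.
\end{remark}

\end{document}
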